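\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\st}{st}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}

\title{Many more Ingleton matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is called \emph{Ingleton} when its rank function obeys Ingleton's inequality. We show that there are at least $2^{(1/2-o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}}$ Ingleton matroids on $[n]$. This exponent has the same order as the one for all matroids, and it disproves a conjecture of Nelson and van der Pol. We also determine the exponent in every rank to within a factor of $4+o(1)$, and asymptotically in a wide range of sublinear ranks.
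\end{abstract}

\maketitle

\section{Introduction}

Ingleton~\cite{Ing} proved that any four sets $A,B,C,D$ of elements of a representable matroid $M$ satisfy
\begin{multline*}
r_M(A)+r_M(B)+r_M(C\cup D)+r_M(A\cup B\cup C)+r_M(A\cup B\cup D)\\
\le r_M(A\cup B)+r_M(A\cup C)+r_M(A\cup D)\\
+r_M(B\cup C)+r_M(B\cup D).
\end{multline*}
The matroids with this property are the \emph{Ingleton} matroids; the property passes to minors and to duals (see~\cite{NP}). Write $m(n,r)$ for the number of rank-$r$ matroids on $[n]$, and $i(n,r)$ for the number of these that are Ingleton. Let $m(n)$ and $i(n)$ be the totals over all ranks.

How much of $m(n)$ survives when the inequality is imposed? By results of Knuth~\cite{Knu}, Graham and Sloane~\cite{GS}, and Bansal, Pendavingh and van der Pol~\cite{BPP15},
\begin{equation}\label{allmatroids}
\frac1n\binom{n}{\lfloor n/2\rfloor}\le\log m(n)\le\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
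\end{equation}
Nelson and van der Pol~\cite{NP} showed that, for large $n$ and $0<r<n$,
\begin{equation}\label{oldbound}
\log i(n,r)\ge0.486\,\frac{\log(r(n-r))}{r(n-r)}\binom nr,
\end{equation}
and we know of no later improvement to the resulting bound on $i(n)$. They conjectured that it has the right order, in the sense that $\log i(n)=(c+o(1))\frac{\log n}{n^2}\binom{n}{\lfloor n/2\rfloor}$ for some constant $c$. Our main result gains a factor of order $n/\log n$ in the exponent, so the conjecture is false.

\begin{theorem}\label{main}
If $0<r\le n/2$, then $\log i(n,r)\ge(1-o(1))\frac{n-r}{n^2}\binom nr$. In particular,
\[
\log i(n)\ge\left(\frac12-o(1)\right)\frac1n\binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

With~\eqref{allmatroids}, this gives $\log i(n)=\Theta\big(\frac1n\binom{n}{\lfloor n/2\rfloor}\big)$ and $i(n)\ge m(n)^{1/4-o(1)}$.

Our matroid terminology follows~\cite{Oxl}. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\log^+x$ for $\log\max\{1,x\}$. Asymptotic notation refers to $n\to\infty$ and is uniform in $r$. The \emph{Johnson graph} $J(n,r)$ has vertex set $\binom{[n]}r$, two sets being adjacent when they share $r-1$ elements. For $2\le r\le n-2$, its stable sets are exactly the collections of circuit-hyperplanes of the rank-$r$ sparse paving matroids on $[n]$. We write $s(n,r)$ for their number.

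In small rank, a different construction does better than Theorem~\ref{main}. For $z\ge1$ and $r\ge3$, let
\[
\phi(z,r)=\int_0^1\log^+(zx^{r-1})\,dx.
\]
We will see that $\phi(n,r)$ has order $\frac{\log^2n}{r+\log n}$, and that it is $(1-o(1))\log n$ when $r=o(\log n)$.

\begin{theorem}\label{allranks}
If $3\le r\le n/2$, then
\begin{align*}
\log i(n,r)&\ge(1-o(1))\,\frac{\max\{1-\frac rn,\ \phi(n,r)\}}{n}\binom nr,\\
\log m(n,r)&\le(1+o(1))\,\frac{1+\phi(n,r)}{n-r}\binom nr.
\end{align*}
\end{theorem}

The lower bound improves~\eqref{oldbound} throughout this range, by an unbounded factor whenever $r\to\infty$. The upper bound shows that at most a constant factor remains to be gained.

\begin{corollary}\label{ratio}
For all $0<r<n$, we have $i(n,r)\ge m(n,r)^{1/4-o(1)}$. Moreover, $i(n,r)=m(n,r)^{1-o(1)}$ if $r=o(\log^2n)$, and also if $r=o(n)$ and $r/\log^2n\to\infty$.
\end{corollary}

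Estimates for $m(n,r)$ finer than ours are known for fixed $r$~\cite{HPP,KSS}. Bennett and Frieze~\cite{BF} recently extended them to $4\le r=o(\sqrt{\log n}/\log\log n)$, and for $s(n,r)$ to $r=o(\log n)$. These results do not address Ingleton's inequality. For fixed $r$, the configuration that we must avoid is among those excluded from the high-girth partial Steiner systems of~\cite{DP,GJKKL}, so it is for growing $r$ that Theorem~\ref{allranks} should be regarded as new.

Theorem~\ref{main} also bears on the conjecture of Mayhew, Newman, Welsh and Whittle~\cite{MNWW} that each sparse paving matroid $M_0$ is a minor of almost every matroid. Pendavingh and van der Pol~\cite{PP15} proved this for several $M_0$ by showing that only $m(n)^{o(1)}$ matroids on $[n]$ have no $M_0$-minor, and they showed that no such bound holds for $M(K_4)$. By Theorem~\ref{main}, no such bound holds for the V\'amos matroid either, or for any other non-Ingleton $M_0$.

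\section{Counting stable sets}

The results of this section are needed for Theorem~\ref{allranks}, but not for Theorem~\ref{main}. From now on we write
\[
L=\log n,\qquad N=\binom nr,\qquad k=\frac{N}{n-r+1}=\frac1r\binom n{r-1},
\]
and we take $n$ to be large in all asymptotic arguments. For $\cA\subseteq\binom{[n]}r$, let $\st(\cA)$ be the number of stable sets of $J(n,r)$ contained in $\cA$. For an $(r-1)$-set $Y$, let $d_\cA(Y)$ be the number of members of $\cA$ containing $Y$, and let $\Delta(\cA)=\max_Yd_\cA(Y)$. We use the standard fact that, for real $0<\ell\le a$, a set of size at most $a$ has at most $(ea/\ell)^\ell$ subsets of size at most $\ell$.

Evaluating the integral that defines $\phi$ gives
\[
\phi(z,r)=(r-1)\,g\!\left(\frac{\ln z}{r-1}\right)\log e,\qquad\text{where }g(u)=u-1+e^{-u}.
\]
For $u>0$ we have $u-1\le g(u)\le u$ and $g(u)=\Theta(u^2/(1+u))$, so
\begin{equation}\label{phiorder}
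L-2r\le\phi(n,r)\le L\qquad\text{and}\qquad\phi(n,r)=\Theta\!\left(\frac{L^2}{r+L}\right).
\end{equation}
Since $g'$ is concave and $g(0)=g'(0)=0$, we have $\theta^2g(u)\le g(\theta u)\le g(u)$ for $0\le\theta\le1$. Hence, uniformly in $r$,
\begin{equation}\label{phistable}
\phi(n^{1+o(1)},r)=(1+o(1))\,\phi(n,r).
\end{equation}

Our lower bound on $\st(\cA)$ uses R\"odl's nibble~\cite{Rod}, with extra coin flips to equalize probabilities in the manner of Alon, Kim and Spencer~\cite{AKS}. We need $r$ to be allowed to exceed $\log n$, so we give the argument in full, starting with a single round.

\begin{lemma}\label{round}
Let $r\ge3$, let $D\ge1$ and $0<\eta\le1/r$ be real, and let $p=1-e^{-\eta/D}$. If $\cA\subseteq\binom{[n]}r$ and $\Delta(\cA)\le D$, then there is a random pair $(S,\cA')$ of subsets of $\cA$ such that
\begin{enumerate}[(a)]
\item $S$ is stable, and no member of $\cA'$ is equal or adjacent to a member of $S$;
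\item $\Delta(\cA')\le De^{-(r-1)\eta}+2D^{3/4}$;
\item $\ex|S|\ge pe^{-r\eta}|\cA|$ and $\ex|\cA'|\ge(e^{-r\eta}-2rD^{-1/2})|\cA|$; and
\item $\pr(S=W)\le p^{|W|}$ for every $W\subseteq\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
We perform independent trials, \emph{choosing} each $X\in\cA$ with probability $p$ and \emph{marking} each $(r-1)$-set $Y$ with probability $1-(1-p)^{D-d_\cA(Y)}$. An $(r-1)$-subset $Y$ of $X\in\cA$ is \emph{free for $X$} if it is unmarked and lies in no chosen set other than $X$; this has probability $(1-p)^{D-1}$. An $r$-set other than $X$ contains at most one $(r-1)$-subset of $X$. So, for fixed $X$, these $r$ events and the event that $X$ is chosen are mutually independent. Call $X$ \emph{clear} if all its $(r-1)$-subsets are free for $X$, and note that a clear set has no chosen neighbour.

For an $(r-1)$-set $Y$, let $\xi_Y$ count the sets $X\in\cA$ containing $Y$ such that every $(r-1)$-subset of $X$ other than $Y$ is free for $X$. Call $Y$ \emph{heavy} if $\xi_Y>De^{-(r-1)\eta}+2D^{3/4}$.

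\begin{claim}
Each $Y$ is heavy with probability at most $2D^{-1/2}$.
\end{claim}
\begin{proof}[Proof of claim:]
Note that $rp\le r\eta/D\le1/D$. The variable $\xi_Y$ is a sum of at most $D$ indicators, each with mean
\[
(1-p)^{(r-1)(D-1)}\le(1-p)^{(r-1)D}+rp,
\]
so $\ex(\xi_Y)\le De^{-(r-1)\eta}+1$. Each indicator records that all trials in a certain set fail. The only trials that can be shared by the indicators of distinct sets $Y\cup\{x\}$ and $Y\cup\{x'\}$ are those for choosing the $r-1$ sets $(Y-\{y\})\cup\{x,x'\}$ with $y\in Y$. Their covariance is therefore at most $1-(1-p)^{r-1}\le1/D$. Thus $\var(\xi_Y)\le2D$. If $Y$ is heavy then $\xi_Y-\ex(\xi_Y)>D^{3/4}$, so the claim follows from Chebyshev's inequality.
\end{proof}

Let $S$ consist of the clear chosen sets, and let $\cA'$ consist of the clear unchosen sets with no heavy $(r-1)$-subset. Then (a) and (d) are immediate. So is (b), since $d_{\cA'}(Y)$ is at most $\xi_Y$ and vanishes for heavy $Y$. A given $X\in\cA$ is clear and chosen with probability $p(1-p)^{r(D-1)}\ge pe^{-r\eta}$, and is clear and unchosen with probability $(1-p)^{r(D-1)+1}\ge e^{-r\eta}$. The claim and a union bound now give (c).
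\end{proof}

\begin{lemma}\label{nibble}
Let $3\le r\le L^3$ and $L^{30}\le D\le n$. If $\cA\subseteq\binom{[n]}r$ and $\Delta(\cA)\le D$, then
\[
\log\st(\cA)\ge(1-o(1))\,\frac{|\cA|}{D}\,\phi(D/L^{30},r).
\]
\end{lemma}
\begin{proof}
Set $\eta=L^{-4}$ and $\delta=L^{-6}$, so that $r\eta\le1/L$. For integers $t\ge0$ let
\[
x_t=e^{-\eta t},\qquad D_t=Dx_t^{r-1}(1+\delta)^t,\qquad p_t=1-e^{-\eta/D_t}.
\]
Let $T\ge0$ be the largest integer with $Dx_T^{r-1}\ge L^{30}$. Then $\eta(T+1)\le\frac12\ln n+\eta\le L$, so $(1\pm\delta)^T=1+o(1)$. For $t\le T$ we have $D_t\ge L^{30}$, and hence both $2D_t^{-1/4}$ and $2rD_t^{-1/2}$ are at most $\delta e^{-r\eta}$.

Put $\cA_0=\cA$. For $t=0,\dotsc,T$ in turn, apply Lemma~\ref{round} to $\cA_t$, with parameters $D_t$ and $\eta$ and with fresh randomness, to obtain $(S_t,\cA_{t+1})$. Part (b) gives $\Delta(\cA_{t+1})\le D_{t+1}$, so each application is legitimate. Part (c) gives $\ex|\cA_t|\ge x_t^r(1-\delta)^t|\cA|$ by induction. As $p_t=(1-o(1))\eta/D_t$, it also gives
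\begin{equation}\label{bite}
\ex|S_t|\ge(1-o(1))\,\eta x_t\,\frac{|\cA|}{D}\qquad\text{uniformly for }0\le t\le T.
\end{equation}

Let $\Omega$ be the set of sequences $(W_0,\dotsc,W_T)$ of pairwise disjoint, possibly empty, subsets of $\cA$ whose union is stable. By (a), the sequence $(S_0,\dotsc,S_T)$ lies in $\Omega$. By (d), it equals a given $(W_0,\dotsc,W_T)$ with probability at most $\prod_tp_t^{|W_t|}$. A stable set $W\subseteq\cA$ is the union of exactly $(T+1)^{|W|}$ sequences in $\Omega$, so
\[
\st(\cA)=\sum_{\Omega}\prod_{t=0}^T(T+1)^{-|W_t|}\ge\ex\left(\prod_{t=0}^T\big((T+1)p_t\big)^{-|S_t|}\right).
\]
Let $h(x)=\log^+(Dx^{r-1}/L^{30})$. For $t\le T$ we have $(T+1)p_t\le L/D_t$, so $-\log((T+1)p_t)\ge h(x_t)$. Jensen's inequality and~\eqref{bite} now give
\[
\log\st(\cA)\ge\sum_{t=0}^Th(x_t)\,\ex|S_t|\ge(1-o(1))\frac{|\cA|}D\sum_{t=0}^T\eta x_th(x_t).
\]
The function $h$ is nondecreasing and vanishes on $[0,x_{T+1}]$, and $\eta x_t\ge x_t-x_{t+1}$. The last sum is therefore at least $\int_0^1h(x)\,dx=\phi(D/L^{30},r)$.
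\end{proof}

For the upper bound we use the algorithm of Kleitman and Winston~\cite{KW}, which was applied to $J(n,r)$ in~\cite{BPP15}. To obtain the function $\phi$, we keep track of the $(r-1)$-sets that have been used up, and count the possible runs in blocks.

\begin{lemma}\label{containers}
If $3\le r\le n/2$, then $\log s(n,r)\le(1+o(1))(1+\phi(n,r))k$.
\end{lemma}
\begin{proof}
Fix a linear order on $\binom{[n]}r$. Given a stable set $I$, start with $S=\varnothing$ and $\cA=\binom{[n]}r$, and call $b=|S|+|\cA|-k$ the \emph{excess}. While $b>k/L$, repeat the following step. Let $X$ be the first vertex of maximum degree in the subgraph induced by $\cA$. If $X\notin I$, delete $X$ from $\cA$. If $X\in I$, move $X$ from $\cA$ to $S$ and delete its neighbours from $\cA$; we call such a step a \emph{selection}.

At all times $S\subseteq I\subseteq S\cup\cA$, and no member of $\cA$ is equal or adjacent to a member of $S$. The members of $S$ contain $r|S|$ distinct $(r-1)$-sets out of a total of $rk$. Hence $|S|\le k$, and $\cA$ is nonempty whenever a step is due. Write $x_j=1-j/k$.

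\begin{claim}
Whenever $|S|=j$, we have $b\le Nx_j^r$.
\end{claim}
\begin{proof}[Proof of claim:]
This holds initially, and no step increases $b$. So it is enough to consider a selection made when $|S|=j$. At most $r(k-j)$ sets $Y$ have $d_\cA(Y)>0$; in particular $k-j\ge1$. Since $\sum_Yd_\cA(Y)=r|\cA|$, the Cauchy--Schwarz inequality shows that the subgraph induced by $\cA$ has average degree
\[
\frac1{|\cA|}\sum_Yd_\cA(Y)(d_\cA(Y)-1)\ge\frac{r|\cA|}{k-j}-r=\frac{rb}{k-j}.
\]
The selection reduces the excess by the degree of $X$. The new excess is thus at most
\[
b\left(1-\frac r{k-j}\right)\le b\left(1-\frac1{k-j}\right)^r=b\,\frac{x_{j+1}^r}{x_j^r}\le Nx_{j+1}^r.\qedhere
\]
\end{proof}

If a selection is made when $|S|=j$, let $a_j$ be the size of $\cA$ just before it. At that moment $k/L<b\le Nx_j^r$, so
\[
a_j\le k+b\le2LNx_j^r.
\]
As $|\cA|$ decreases at every step, a step is a selection exactly when the current value of $|\cA|$ occurs in the sequence $a_0>a_1>\dotsb$. This sequence therefore determines the whole run. In particular it determines the final set $S\cup\cA$, which contains $I$ and has size at most $(1+1/L)k$. So each sequence arises from at most $2^{(1+1/L)k}$ stable sets.

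To count the sequences, put $\ell=\lceil k/L^2\rceil$ and consider the blocks $\{a_j\colon t\ell\le j<(t+1)\ell\}$ for $t\ge0$. Block $t$ is empty unless $t\ell<k$ and $Nx_{t\ell}^r>k/L$. In that case it is a set of at most $\ell$ positive integers bounded by $2LNx_{t\ell}^r$, and this bound exceeds $\ell$. The number of possibilities for the block is then at most
\[
(2eLNx_{t\ell}^r/\ell)^\ell\le(6L^3nx_{t\ell}^{r-1})^\ell.
\]
Let $h(x)=\log^+(6L^3nx^{r-1})$. Since $h$ is nondecreasing, the logarithm of the number of sequences is at most
\[
\ell\sum_{0\le t<k/\ell}h(x_{t\ell})\le\ell h(1)+k\int_0^1h(x)\,dx=O(k/L)+k\,\phi(6L^3n,r).
\]
The lemma follows by~\eqref{phistable}.
\end{proof}

\section{V\'amos-free families}

Let $K,P_1,P_2,P_3,P_4$ be pairwise disjoint sets with $|K|=r-4$ and $|P_i|=2$ for each $i$. Nelson and van der Pol~\cite[Corollary~3.2]{NP} proved that a rank-$r$ sparse paving matroid fails to be Ingleton precisely when, for some such choice, exactly five of the six sets $K\cup P_i\cup P_j$ with $i<j$ are circuit-hyperplanes.

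We call the five sets $K\cup P_i\cup P_j$ with $i<j$ and $(i,j)\ne(3,4)$ a \emph{V\'amos configuration}. A family of $r$-sets is \emph{V\'amos-free} if it contains no V\'amos configuration, with or without the sixth set. This property passes to subfamilies, so the result just quoted has the following consequence.

\begin{lemma}\label{free}
If $2\le r\le n-2$ and $\cA\subseteq\binom{[n]}r$ is V\'amos-free, then $i(n,r)\ge\st(\cA)$.
\end{lemma}

Graham and Sloane~\cite{GS} obtained large stable sets in $J(n,r)$ by prescribing the sum of the elements of an $r$-set modulo $n$. The corresponding matroids are Ingleton~\cite{NP}, but only because each V\'amos configuration comes with its sixth set, and this can fail in a subfamily. We will instead work in a group of order about $n^2$, and allow the sum to take about $n$ values.

A subset $A$ of an abelian group is a \emph{Sidon set} if, for all $a,b,c,d\in A$, the equation $a+b=c+d$ implies $\{a,b\}=\{c,d\}$. It is classical that joining two group elements when their sum lies in a Sidon set gives a graph with no four-cycle (see, for example,~\cite{TT}), and Mubayi~\cite{Mub} gave a related algebraic construction for hypergraphs. In the next lemma, one Sidon set supplies both the ground set and the permitted sums. We write $\sigma(X)=\sum_{x\in X}x$.

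\begin{lemma}\label{sidon}
Let $A$ be a Sidon set in a finite abelian group $G$, let $E\subseteq A$ have size $n$, and let $0<r<n$. For each $\gamma\in G$, the family
\[
H_\gamma=\left\{X\in\binom Er\colon\ \sigma(X)-\gamma\in A\setminus X\right\}
\]
is stable and V\'amos-free. For some $\gamma$, we have $|H_\gamma|\ge\frac{|A|-r}{|G|}\binom nr$.
\end{lemma}
\begin{proof}
Suppose that $X=Y\cup\{x\}$ and $X'=Y\cup\{x'\}$ are adjacent members of $H_\gamma$. Then $a=\sigma(X)-\gamma$ and $a'=\sigma(X')-\gamma$ lie in $A$, and $a+x'=a'+x$. As $A$ is a Sidon set, $x\in\{a,x'\}$. This is impossible, because $a\notin X$ and $x\ne x'$. So $H_\gamma$ is stable.

Now suppose that $K,P_1,\dotsc,P_4$ give a V\'amos configuration in $H_\gamma$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the element
\[
a_{ij}=\sigma(K)+\sigma(P_i)+\sigma(P_j)-\gamma
\]
lies in $A$. Since $a_{13}+a_{24}=a_{14}+a_{23}$, we have $a_{13}=a_{14}$ or $a_{13}=a_{23}$. Hence $\sigma(P_3)=\sigma(P_4)$ or $\sigma(P_1)=\sigma(P_2)$. In either case two disjoint pairs in $A$ have the same sum, a contradiction.

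Finally, each $X\in\binom Er$ lies in $H_\gamma$ for exactly $|A|-r$ values of $\gamma$, so the last statement follows by averaging.
\end{proof}

\begin{corollary}\label{parabola}
If $0<r<n$ and $q\ge n$ is an odd prime, then $J(n,r)$ has a V\'amos-free stable set of size at least $\frac{q-r}{q^2}\binom nr$.
\end{corollary}
\begin{proof}
The sum and the sum of squares of two elements of $\bF_q$ determine their product, and so determine the two elements up to order. Thus $A=\{(t,t^2)\colon t\in\bF_q\}$ is a Sidon set of size $q$ in $\bF_q^2$. Identify $[n]$ with a subset of $A$ and apply Lemma~\ref{sidon}.
\end{proof}

When the rank is small there are much denser V\'amos-free families. They are not stable, but Lemma~\ref{nibble} applies to them.

\begin{lemma}\label{smallrank}
If $3\le r\le L^3$ and $q=\lceil L^{13}\rceil$, then there is a V\'amos-free family $\cA\subseteq\binom{[n]}r$ with $|\cA|\ge(1-o(1))N/q$ and $\Delta(\cA)\le\lceil n/q\rceil$.
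\end{lemma}
\begin{proof}
Call an $r$-subset of $[n]$ \emph{good} if it does not contain two disjoint pairs whose sums are congruent modulo $q$. Four uniformly random distinct elements $x_1,\dotsc,x_4$ of $[n]$ satisfy $x_1+x_2\equiv x_3+x_4\pmod q$ with probability at most $\lceil n/q\rceil/(n-3)$. So the proportion of $r$-sets that are not good is $O(r^4/q)=o(1)$. Hence, for some $\gamma$, the family $\cA$ of good sets $X$ with $\sigma(X)\equiv\gamma\pmod q$ has size at least $(1-o(1))N/q$. Any $r-1$ elements of a member of $\cA$ determine the residue of the remaining one, so $\Delta(\cA)\le\lceil n/q\rceil$.

Suppose that $K,P_1,\dotsc,P_4$ give a V\'amos configuration in $\cA$. Comparing $K\cup P_1\cup P_3$ with $K\cup P_2\cup P_3$ shows that $\sigma(P_1)\equiv\sigma(P_2)\pmod q$. Then $K\cup P_1\cup P_2$ is not good, a contradiction.
\end{proof}

\section{Counting matroids of each rank}

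\begin{proof}[Proof of Theorem~\ref{main}]
Since $i(n,1)=2^n-1$, we may assume that $r\ge2$. By the prime number theorem there is an odd prime $q$ with $n\le q\le(1+o(1))n$. Let $H$ be the stable set given by Corollary~\ref{parabola}. Every subset of $H$ is stable, so Lemma~\ref{free} gives
\[
\log i(n,r)\ge|H|\ge\frac{q-r}{q^2}\binom nr\ge(1-o(1))\frac{n-r}{n^2}\binom nr.
\]
Taking $r=\lfloor n/2\rfloor$ gives the bound on $i(n)$.
\end{proof}

To pass from $s(n,r)$ to $m(n,r)$ we use two published estimates. Pendavingh and van der Pol~\cite{PP17} proved that
\begin{equation}\label{fixedrank}
\log m(n,r)\le\frac{\log(e(n-r+1))}{n-r+1}\binom nr
\end{equation}
whenever $r\ge3$ and $n\ge r+12$. Bansal, Pendavingh and van der Pol~\cite[Lemma~2]{BPP14} proved that
\begin{equation}\label{contraction}
\frac{\log(m(n,r)+1)}{\binom nr}\le\frac{\log(m(n-t,r-t)+1)}{\binom{n-t}{r-t}}
\end{equation}
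whenever $0\le t\le r\le n$. We also need the next lemma, which follows~\cite{PP17} in describing a matroid by its truncation and some extra data.

\begin{lemma}\label{encoding}
If $3\le r\le n/2$, then
\[
\log m(n,r)\le\log s(n,r)+\log m(n,r-1)+\frac{2k}{r-1}\log(en^3).
\]
\end{lemma}
\begin{proof}
Let $M$ be a rank-$r$ matroid on $[n]$, and let $M'$ be its truncation to rank $r-1$. Let $\cF$ be the set of hyperplanes of $M$ that contain an $r$-element circuit, and fix such a circuit $X_F$ in each $F\in\cF$. Every $(r-1)$-subset of $X_F$ spans $F$, so $S=\{X_F\colon F\in\cF\}$ is stable in $J(n,r)$. Let $R$ be the set of pairs $(X_F,y)$ such that $F\in\cF$ and $y\in F-X_F$, and all $(r-1)$-subsets of $X_F\cup\{y\}$ are independent.

\begin{claim}
The triple $(M',S,R)$ determines $M$.
\end{claim}
\begin{proof}[Proof of claim:]
The dependent $(r-1)$-sets of $M$ are those of $M'$. Let $X_F\in S$ and $y\notin X_F$. If $X_F\cup\{y\}$ has a dependent $(r-1)$-subset, then it contains a circuit with fewer than $r$ elements. This circuit must contain $y$, so $y\in F$. Otherwise, $y\in F$ if and only if $(X_F,y)\in R$. Thus the triple determines $\cF$. Finally, an $r$-set is dependent in $M$ if and only if it has a dependent $(r-1)$-subset or is contained in a member of $\cF$.
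\end{proof}

For $(X_F,y)\in R$, consider the $\binom r2$ sets that consist of $y$ and $r-2$ elements of $X_F$. Each is independent and so spans $F$. It therefore determines $X_F$, and also $y$, which is its only element outside $X_F$. It follows that
\[
|R|\le\binom n{r-1}\Big/\binom r2=\frac{2k}{r-1}.
\]
Now $R$ is a subset of $\binom{[n]}r\times[n]$, a set of size at most $n^2k$. So there are at most $(en^3)^{2k/(r-1)}$ possibilities for $R$, and the lemma follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allranks}]
We begin with the lower bound. The term $1-\frac rn$ comes from Theorem~\ref{main}. If $r>L^3$, then $\phi(n,r)=o(1)$ by~\eqref{phiorder}, and there is nothing more to prove. If $r\le L^3$, take $q$ and $\cA$ from Lemma~\ref{smallrank}, and let $D=\lceil n/q\rceil$. Then $|\cA|/D\ge(1-o(1))N/n$ and $D/L^{30}=n^{1-o(1)}$. Lemmas~\ref{free} and~\ref{nibble}, together with~\eqref{phistable}, give
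\[
\log i(n,r)\ge\log\st(\cA)\ge(1-o(1))\,\phi(n,r)\,\frac Nn.
\]

For the upper bound it is enough to show that
\begin{equation}\label{goal}
\log m(n,r)\le(1+o(1))(1+\phi(n,r))k.
\end{equation}
If $r\le\sqrt L$, then $\phi(n,r)=(1-o(1))L$ by~\eqref{phiorder}, and~\eqref{goal} follows from~\eqref{fixedrank}.

Suppose next that $\sqrt L<r\le2L^3$. By~\eqref{fixedrank},
\[
\log m(n,r-1)\le\frac{rk}{n-r+2}\log(en)=o(k).
\]
By~\eqref{phiorder}, we have $L/r=O(\frac1L+\frac1r)\,\phi(n,r)$, so the last term in Lemma~\ref{encoding} is $o(k\,\phi(n,r))$. Lemmas~\ref{encoding} and~\ref{containers} now give~\eqref{goal}.

Finally, suppose that $r>2L^3$. Let $r'=\lceil L^3\rceil$ and $n'=n-r+r'$. Since $n/2\le n'\le n$, the previous case applies to the pair $(n',r')$, and $\phi(n',r')=o(1)$. As $n'-r'=n-r$, we obtain
\[
\log(m(n',r')+1)\le\frac{1+o(1)}{n-r+1}\binom{n'}{r'}.
\]
Applying~\eqref{contraction} with $t=r-r'$ gives~\eqref{goal}.
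\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
By duality we may take $r\le n/2$. Matroids of rank at most two are representable, so $i(n,r)=m(n,r)$ when $r\le2$. For $r\ge3$, Theorem~\ref{allranks} gives
\[
\frac{\log i(n,r)}{\log m(n,r)}\ge(1-o(1))\left(1-\frac rn\right)\frac{\max\{1-\frac rn,\ \phi(n,r)\}}{1+\phi(n,r)}.
\]
The right side is at least $\frac12-o(1)$ if $r\le L^3$, and at least $(1-\frac rn)^2-o(1)\ge\frac14-o(1)$ otherwise. It tends to $1$ if $r=o(n)$ and $\phi(n,r)$ tends to infinity or to zero. By~\eqref{phiorder}, this covers the two ranges in the statement.
\end{proof}

The constant $\frac12$ in Theorem~\ref{main} cannot be raised by putting a different Sidon set into the bound of Lemma~\ref{sidon}. Indeed, the nonzero differences of a Sidon set are distinct, so $|G|>|A|(|A|-1)$, and hence $\frac{|A|-r}{|G|}\le(1+o(1))\frac{n-r}{n^2}$ whenever $|A|\ge n\ge2r$. Of the factor $4$ between our lower bound on $\log i(n)$ and the upper bound, a factor $2$ is the gap already present in~\eqref{allmatroids}. We do not know whether $\log i(n)=(1-o(1))\log m(n)$. Our results also leave open the qualitative prediction of~\cite{NP} that almost all matroids are non-Ingleton.

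\begin{thebibliography}{MNWW11}

\bibitem[AKS97]{AKS}
N.~Alon, J.~H. Kim and J.~Spencer.
Nearly perfect matchings in regular simple hypergraphs.
\emph{Israel J. Math.}, 100:171--187, 1997.

\bibitem[BF26]{BF}
P.~Bennett and A.~Frieze.
Binomial random matroids.
arXiv:2603.10293, 2026.

\bibitem[BPP14]{BPP14}
N.~Bansal, R.~A. Pendavingh and J.~G. van der Pol.
An entropy argument for counting matroids.
\emph{J. Combin. Theory Ser. B}, 109:258--262, 2014.

\bibitem[BPP15]{BPP15}
N.~Bansal, R.~A. Pendavingh and J.~G. van der Pol.
On the number of matroids.
\emph{Combinatorica}, 35:253--277, 2015.

\bibitem[DP22]{DP}
M.~Delcourt and L.~Postle.
Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings.
arXiv:2204.08981, 2022.

\bibitem[GJK$^+$24]{GJKKL}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev.
Conflict-free hypergraph matchings.
\emph{J. London Math. Soc.}, 109, 2024.

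\bibitem[GS80]{GS}
R.~L. Graham and N.~J.~A. Sloane.
Lower bounds for constant weight codes.
\emph{IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem[HPP18]{HPP}
R.~van der Hofstad, R.~Pendavingh and J.~van der Pol.
The number of partial Steiner systems and $d$-partitions.
arXiv:1811.11810, 2018.

\bibitem[Ing71]{Ing}
A.~W. Ingleton.
Representation of matroids.
In \emph{Combinatorial Mathematics and its Applications}, pages 149--167. Academic Press, 1971.

\bibitem[Knu74]{Knu}
D.~E. Knuth.
The asymptotic number of geometries.
\emph{J. Combin. Theory Ser. A}, 16:398--400, 1974.

\bibitem[KSS21]{KSS}
M.~Kwan, A.~Sah and M.~Sawhney.
Enumerating matroids and linear spaces.
arXiv:2112.03788, 2021.

\bibitem[KW82]{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without $4$-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem[MNWW11]{MNWW}
D.~Mayhew, M.~Newman, D.~Welsh and G.~Whittle.
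On the asymptotic proportion of connected matroids.
\emph{European J. Combin.}, 32:882--890, 2011.

\bibitem[Mub02]{Mub}
D.~Mubayi.
Some exact results and new asymptotics for hypergraph Tur\'an numbers.
\emph{Combin. Probab. Comput.}, 11:299--309, 2002.

\bibitem[NP18]{NP}
P.~Nelson and J.~van der Pol.
Doubly exponentially many Ingleton matroids.
\emph{SIAM J. Discrete Math.}, 32, 2018. arXiv:1710.01924.

\bibitem[Oxl11]{Oxl}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem[PP15]{PP15}
R.~A. Pendavingh and J.~G. van der Pol.
Counting matroids in minor-closed classes.
\emph{J. Combin. Theory Ser. B}, 111:126--147, 2015.

\bibitem[PP17]{PP17}
R.~Pendavingh and J.~van der Pol.
Enumerating matroids of fixed rank.
\emph{Electron. J. Combin.}, 24(1):P1.8, 2017.

\bibitem[R\"od85]{Rod}
V.~R\"odl.
On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

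\bibitem[TT13]{TT}
M.~Tait and C.~Timmons.
Sidon sets and graphs without $4$-cycles.
arXiv:1309.6350, 2013.

\end{thebibliography}

\end{document}
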